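\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}
\newcommand{\proof}{\noindent{\bf Proof.\ }}

\begin{document}
\title{How Long Must the Wires Be to Connect Random Points into a Square Array?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of the $N$ cells of a square wafer is dead with probability $q$, and all the live cells are to be wired into a two-dimensional array. The least possible length of the longest wire was known to be $\Omega(\log^{1/2}N)$ (Leighton and Leiserson) and $O(\log^{3/4}N)$ (Leighton and Shor). We show that for rectilinear wires it is asymptotic to $\sqrt{\log N/\log(1/q)}$, the side of the largest dead square. With Euclidean distance, the same proof gives a sharp threshold for a random geometric graph to contain a spanning square grid. This threshold occurs at more than twice the mean degree needed for a Hamilton cycle, because the obstruction is topological. Below the threshold we find the exponent of the size of the largest grid. The proof combines a block construction with a measure-preserving flow.
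\end{abstract}

\section{Introduction}
A recurring problem about random points in the plane is to join them into a prescribed graph using only short links. We study the case where the graph is the square grid. There are two standard models for a random set $\Xi$ in the square $Q=[0,n]^2$ of area $N=n^2$.

(i) [{\em Faulty wafer} \cite{GE,LL}]. Here $n$ is an integer. The center of each of the $N$ unit squares is omitted from $\Xi$ independently with a fixed probability $q\in(0,1)$. Put $\rho=1-q$ and $\kappa=\log(1/q)$.

(ii) [{\em Uniform points} \cite{Pen}]. The set $\Xi$ consists of $N$ independent uniform points. Put $\rho=\kappa=1$.

In both models $\rho$ is the density of points, and a region of area $A\ll N$ is empty with probability roughly $e^{-\kappa A}$. We call the points of $\Xi$ {\em sites}, reserving {\em vertex} and {\em edge} for the graph to be built. Write $M=|\Xi|$ and $w=\lceil\sqrt M\rceil$. The {\em array} $A_M$ is the subgraph of $\Ints^2$ induced by the first $M$ vertices, taken row by row, of $\{1,\dots,w\}^2$.

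Let $\|\cdot\|$ be either the rectilinear ($\ell^1$) norm or the Euclidean norm. An {\em $r$-wiring} of a graph is an injection $f$ of its vertices into $\Xi$ with $\|f(u)-f(v)\|\le r$ for every edge $uv$. Wires may cross. Let $W_N$ be the least $r$ for which $A_M$ has an $r$-wiring. Such a wiring uses every site.

The problem of estimating $W_N$ in model (i) goes back to Leighton and Leiserson \cite{LL}. They observed that isolated sites force $W_N=\Omega(\log^{1/2}N)$, and gave constructions with longer wires. Greene and El Gamal \cite{GE} showed that order $\log^{1/2}N$ is necessary even if a fixed fraction of the sites may be discarded, and that it is then sufficient. When all sites must be used, the best upper bound we know of is $O(\log^{3/4}N)$. It comes from matching the sites to a regular grid, and Leighton and Shor \cite{LS} showed that the exponent $3/4$ is the correct one for that matching problem. We determine $W_N$ to within a factor $1+o(1)$.

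\subsection{Obstacles}
\label{sec-obs}
Let $H\subset\Reals^2$ be a bounded set whose boundary has zero area, and write $|H|$ for its area. A {\em walk} is a finite sequence of points of $\Reals^2\setminus H$ whose steps have norm at most $1$. The steps may jump over $H$. Two walks are {\em equivalent} if one can be turned into the other by a sequence of the following {\em moves}:
\begin{quote}
repeat a point, or delete such a repetition;\\
replace three consecutive points $u,x,v$ by $u,y,v$, provided the result is a walk.
\end{quote}
This is the discrete homotopy of Barcelo, Kramer, Laubenbacher and Weaver \cite{BKLW}. A closed walk is {\em trivial} if it is equivalent to a single point. Every closed walk with at most four steps is trivial. We will also use the fact that
\begin{equation}
\label{homot}
\begin{array}{c}
\mbox{walks whose polygonal paths are homotopic in $\Reals^2\setminus\overline H$,}\\
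\mbox{with endpoints fixed, are equivalent.}
\end{array}
\end{equation}
Indeed, steps can be subdivided by moves, and when the homotopy is sampled on a fine grid each small square is crossed by one move.

A {\em large loop} is a closed walk that traces, once anticlockwise, the boundary of a rectangle containing $\overline H$ in its interior. (All rectangles in this paper are axis-parallel.) Call $H$ an {\em obstacle} if a large loop is not trivial. By (\ref{homot}) the choice of loop does not matter. Define
\[ a=\inf\{|H| : H \mbox{ is an obstacle}\}. \]

\begin{Proposition}
\label{Pa}
For the rectilinear norm, $a=1$. For the Euclidean norm, $1\le a<\pi/2$.
\end{Proposition}

We write {\em whp} for ``with probability tending to $1$ as $N\to\infty$''.

\begin{Theorem}
\label{T1}
Take either model and either norm. Fix $\beta>0$ and let
\[ r=\sqrt{\frac{\beta\log N}{a\kappa}}. \]
(a) If $\beta>1$ then whp $A_M$ has an $r$-wiring.\\
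(b) If $\beta<1$ then whp the largest square grid that has an $r$-wiring has $N^{\beta+o(1)}$ vertices.
\end{Theorem}

Since $A_M$ contains a square grid of side $w-2$, we obtain the answer to the wafer problem.

\begin{Corollary}
\label{C1}
$W_N/\sqrt{\log N}\to(a\kappa)^{-1/2}$ in probability. In particular, for the faulty wafer with rectilinear wires,
\[ W_N=(1+o(1))\sqrt{\frac{\log N}{\log(1/q)}}\quad\mbox{whp.} \]
\end{Corollary}

Parts (a) and (b) are proved in sections \ref{sec-upper} and \ref{sec-lower}. Proposition \ref{Pa} is proved, independently of them, in section \ref{sec-a}.

\subsection{Remarks}
{\bf 1.} Isolated sites give a lower bound with $a$ replaced by the area of the unit ball, which is $2$ or $\pi$. So they do not determine the constant. In the rectilinear case $W_N$ is asymptotic to the side of the largest empty square.

{\bf 2.} We beat the matching bound by letting the array bend. A vertex may lie far from its position in a regular grid, as long as its neighbors move with it. The principle that summable density fluctuations can be removed by a bi-Lipschitz map is due to Rivi\`ere and Ye \cite{RY}, McMullen \cite{McM} and Burago and Kleiner \cite{BK}. Dymond and Kalu\v{z}a \cite{DK} used such maps in the opposite direction, from a random set onto a grid. That principle accounts for the order $\log^{1/2}N$ in (a). The constant requires the local analysis of section \ref{sec-local}.

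{\bf 3.} The idea that large empty regions obstruct an array is in \cite{GE}. Part (b) identifies exactly which regions do so.

{\bf 4.} We bound only the lengths of wires. The other cost studied in \cite{LL}, the number of wires sharing a channel, is not considered.

\section{Proof of Theorem \ref{T1}(a)}
\label{sec-upper}
We begin with a block construction of the kind familiar in continuum percolation \cite{Pen}, and then outline the rest of the argument. To deal with the boundary, we extend objects from $Q$ to the plane by repeated reflection in the sides of $Q$. The corresponding {\em folding map} $\Reals^2\to Q$ does not increase distances in either norm.

\subsection{The block construction}
\label{sec-block}
Fix $\delta>0$ and $0<\eps<1/10$ with $(1+\delta)(1+4\eps)^2<\beta$. Choose $h$ such that $n/(\eps h)$ is an integer and
\[ h^2\sim\frac{(1+\delta)\log N}{a\kappa}. \]
Divide $Q$ into square {\em blocks} of side $\eps h$. Two blocks are {\em close} if their centers are at distance at most $(1+2\eps)h$. For large $N$,
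\begin{equation}
\label{close}
\mbox{sites in close blocks are at distance at most }(1+4\eps)h\le r.
\end{equation}
A block is {\em bad} if it contains fewer than $\eta h^2$ sites, and {\em good} otherwise. Extend this classification to the plane by reflection. Put $k=\lceil a/\eps^2\rceil$.

\begin{Lemma}
\label{Lprob}
If the constant $\eta>0$ is small enough then whp
\begin{equation}
\label{E1}
\mbox{no square of side $\log N$ in the plane contains $k$ bad blocks.}
\end{equation}
Also whp, uniformly over rectangles $S\subset Q$,
\begin{equation}
\label{E2}
|\Xi\cap S|=\rho|S|+O\big(\sqrt{\log N}\,\diam S+\log N\big).
\end{equation}
\end{Lemma}

\proof
Let $Z$ be the number of sites in $j\le k$ given blocks of $Q$. For fixed $u>0$,
\[ \mathbb{E}\, e^{-uZ}\le\exp\big(-(\kappa_u+o(1))j\eps^2h^2\big), \]
where $\kappa_u=-\log(q+\rho e^{-u})$ in model (i) and $\kappa_u=1-e^{-u}$ in model (ii). In both cases $\kappa_u\to\kappa$ as $u\to\infty$. Take $u$ large and then $\eta$ small. Since $k\eps^2\ge a$, Markov's inequality shows that the $j$ blocks are all bad with probability at most $N^{-(1+\delta/2)j/k}$.

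Suppose a square violates (\ref{E1}), and fold it into $Q$. If it meets no line of reflection, we get $k$ distinct nearby bad blocks, for which there are $N^{1+o(1)}$ choices. If it meets one such line, we get $\lceil k/2\rceil$ distinct nearby bad blocks near a side of $Q$, with $N^{1/2+o(1)}$ choices. If it meets two, we get a bad block near a corner, with $N^{o(1)}$ choices. In each case the union bound tends to zero.

For the $O(N^2)$ rectangles with integer corners (intersected with $Q$), (\ref{E2}) follows from Bernstein's inequality. Any other rectangle is sandwiched between two of these. \qed

\medskip
For the rest of section \ref{sec-upper} we assume (\ref{E1}) and (\ref{E2}), and the argument is deterministic.

\subsection{Outline of argument}
We subdivide the blocks into smaller squares, called {\em tiles}, whose side is still a constant multiple of $h$. Two tiles are {\em adjacent} if they are equal or share a side. Tiles sharing only a corner are not adjacent. This distinction matters, because near a large empty region the diagonals of a face of the array may have to be longer than $r$.

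(i) In section \ref{sec-global} we distribute the {\em vertices} among the tiles, in prescribed numbers, so that each edge joins adjacent tiles.

(ii) In section \ref{sec-local} we distribute the {\em sites} among the tiles so that sites given to adjacent tiles are within distance $r$. This is possible because no cluster of bad blocks has enough area to be an obstacle.

Matching vertices to sites within each tile then gives the wiring.

\subsection{Global arrangement of the vertices}
\label{sec-global}
\begin{Proposition}
\label{Pglobal}
For each $C$ there exists $b_0$ with the following property. Let $Q$ be divided into square tiles of side $b\ge b_0$. Let $m_t\in[b^2/C,\,Cb^2]$ be integers indexed by the tiles, with sum $M$. Let $\mu$ be the measure that spreads mass $m_t$ uniformly over tile $t$, and put $\bar m=M/n^2$. Suppose that
\begin{equation}
\label{disc}
\big|\mu(S)-\bar m|S|\big|\le Cb\,\diam S\quad\mbox{for all rectangles }S\subset Q.
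\end{equation}
Then there is a map from $A_M$ to the tiles that sends exactly $m_t$ vertices to each tile $t$, and sends the ends of each edge to adjacent tiles.
\end{Proposition}

\proof
Here $|x|$ denotes Euclidean length. We will choose a small $\theta>0$ depending only on $C$, and then take $b_0$ large. Constants in $O(\cdot)$ depend only on $C$, and those in $O_\theta(\cdot)$ may also depend on $\theta$.

\medskip\noindent{\em Step 1: a flow.}
We use Moser's method \cite{Mos} along a family of smoothings of $\mu$. Related uses of the heat flow appear in \cite{AST,KM}.

Extend $\mu$ by reflection. Any rectangle $S$ in the plane is cut by the lines of reflection into whole copies of $Q$ and $O(1+\diam S/n)$ other rectangles. So (\ref{disc}) holds for all $S$, with a larger constant. Let $\phi$ be a smooth radial probability density supported in the unit disc. For $s>0$ set
\[ g_s(x)=\frac1{s^2}\int\phi\Big(\frac{x-y}s\Big)\mu(dy),\qquad
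J_s(x)=\frac1{s^2}\int\frac{x-y}s\,\phi\Big(\frac{x-y}s\Big)\mu(dy). \]
Then $1/C\le g_s\le C$ and $|J_s|\le g_s$, and differentiation gives
\begin{equation}
\label{cont}
\partial_sg_s+\operatorname{div}J_s=0.
\end{equation}

Let $\psi$ be a fixed smooth function supported in the unit disc. Writing $\psi$ as an integral of $\partial_1\partial_2\psi$ expresses $y\mapsto\psi((x-y)/s)$ as a signed mixture, of bounded total weight, of indicators of rectangles of diameter $O(s)$. Its integrals against $\mu(dy)$ and against $\bar m\,dy$ therefore differ by $O(bs)$. Applying this to $\phi$ and to the derivatives of the two kernels gives
\[ g_s=\bar m+O(b/s),\qquad \nabla g_s=O(b/s^2),\qquad\nabla J_s=O(b/s^2). \]
So the vector field $V_s=J_s/g_s$ has Lipschitz constant $O(b/s^2)$. By symmetry it is tangent to the sides of $Q$.

Write $g=g_{\theta b}$. The flow of $V_s$ from time $T$ back to time $\theta b$ is a diffeomorphism of $Q$, and by (\ref{cont}) it carries the density $g_T$ to $g$. By Gronwall's inequality it is $L$-bi-Lipschitz, where $L=\exp(O(1/\theta))$ does not depend on $T$. Let $T\to\infty$ along a subsequence on which these maps converge uniformly. The limit is an orientation-preserving $L$-bi-Lipschitz homeomorphism $\Phi$ of $Q$ that carries the constant density $\bar m$ to $g$.

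\medskip\noindent{\em Step 2: a map with the right numbers.}
Place the vertex $v=(i,j)$ at $p_v=(n/w)(i-\frac12,j-\frac12)\in Q$. Edges then become axis-parallel segments of length $O(1)$. Cut $Q$ into vertical strips, one for each column of $A_M$, with widths proportional to the sizes of the columns. Cut each strip into equal rectangles, one for each vertex of the column. Every column has $w-O(1)$ vertices, so the rectangle $U_v$ of $v$ lies within $O(1)$ of $p_v$. Put $x_v=\Phi(p_v)$. Then
\begin{equation}
\label{mass}
\mbox{the sets $\Phi(U_v)$ partition $Q$, have $g$-mass $1$, and lie within $O_\theta(1)$ of $x_v$.}
\end{equation}

Let $Y$ have law $\mu/M$ on $Q$, and let $Z$ be independent with density $\phi$. Folding $Y+\theta bZ$ into $Q$ gives a point with density $g/M$. So we can couple $Y$ with a uniform point $X$ of $Q$ so that $|\Phi(X)-Y|\le\theta b$. The matrix with entries $M\,\mathbb{P}(X\in U_v,\,Y\in t)$ has row sums $1$ and column sums $m_t$. By the integrality theorem for flows there is a $0$--$1$ matrix with the same sums and no larger support. This is a map $\tau_0$ that sends exactly $m_t$ vertices to each $t$. For large $b$, the point $x_v$ is within $2\theta b$ of the tile $\tau_0(v)$.

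\medskip\noindent{\em Step 3: a map that respects edges.}
Sending $v$ to the tile containing $x_v$ could fail at the corners of tiles, so we first straighten $\Phi$ there. Use complex notation. Let $z$ be a point where four tiles meet, let $z_0=\Phi^{-1}(z)$, and let $R$ be a large constant. For large $b$ the discs of radius $2R$ about the points $z_0$ are disjoint and lie in $Q$.

On the annulus $R\le|y-z_0|\le2R$, the function $(\Phi(y)-z)/(y-z_0)$ has modulus in $[1/L,L]$. Its winding number is zero because $\Phi$ preserves orientation. So it has a continuous logarithm $\lambda$. The local Lipschitz constant of $\lambda$ is $O_\theta(1/R)$, and hence we can choose the branch with $\lambda=O_\theta(1)$. Define
\[ \Psi(y)=\begin{cases}
z+(y-z_0), & |y-z_0|\le R,\\
z+(y-z_0)\exp\big((|y-z_0|/R-1)\lambda(y)\big), & R\le|y-z_0|\le2R.
\end{cases} \]
Do this for every $z$, and put $\Psi=\Phi$ elsewhere. Then $\Psi$ has Lipschitz constant $O_\theta(1)$, independently of $R$. Also $|\Psi(y)-z|\ge R/L$ whenever $|y-z_0|\ge R$.

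Regard the tiles as products of half-open intervals, and let $\tau_1(v)$ be the tile containing $\Psi(p_v)$. For large $b$, the tiles of the ends of an edge $uv$ touch. Suppose they share only a corner $z$. Then $\Psi(p_u)$ and $\Psi(p_v)$ are both within $O_\theta(1)$ of $z$. If $R=R(C,\theta)$ is large enough, this puts $p_u$ and $p_v$ in the disc where $\Psi$ is a translation. Their images then have a common coordinate, which is a contradiction. So $\tau_1$ sends the ends of each edge to adjacent tiles. Moreover $x_v$ is within $O_\theta(1)$ of $\tau_1(v)$.

\medskip\noindent{\em Step 4: correcting the numbers.}
If $\tau_0(v)\ne\tau_1(v)$, then these two tiles touch and $x_v$ is within $2\theta b$ of the boundary of a tile. For each such $v$ choose a path of one or two steps, through adjacent tiles, from $\tau_1(v)$ to $\tau_0(v)$. Transferring one vertex along every step of every path would change the numbers given by $\tau_1$ into the $m_t$. By (\ref{mass}) and $g\le C$, the number of steps leaving any given tile is $O(\theta b^2)$.

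By (\ref{mass}) and $g\ge1/C$, at least $b^2/(9C)$ vertices have $x_v$ in the central square of side $b/2$ of a given tile $t$. These vertices and all their neighbors are sent to $t$ by $\tau_1$. Since $A_M$ is bipartite, at least half of them form an independent set $I_t$. For small $\theta$, the size of $I_t$ exceeds the number of steps leaving $t$. For each step from $t$ to $t'$, reassign a different vertex of $I_t$ to $t'$. The neighbors of that vertex stay in $t$, so edges still join adjacent tiles. \qed

\subsection{Local arrangement of the sites}
\label{sec-local}
Constants in this subsection may depend on $\eps$, $\delta$, $\eta$ and $q$, but not on $N$.

\begin{Proposition}
\label{Plocal}
There is a constant $K$ such that, when $Q$ is divided into tiles of side $b=\eps h/K$, the set $\Xi$ can be partitioned into sets $P_t$, indexed by the tiles, with the following properties.\\
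(i) $|P_t|$ lies between two positive constant multiples of $b^2$.\\
(ii) Every site of $P_t$ is within distance $O(b)$ of $t$.\\
(iii) If $t$ and $t'$ are adjacent, $x\in P_t$ and $y\in P_{t'}$, then $\|x-y\|\le r$.
\end{Proposition}

\proof
We label tiles by blocks. Call a labeling {\em admissible} if adjacent tiles have close labels. Subdividing the tiles preserves admissibility.

\medskip\noindent{\em Step 1: enclosing the bad blocks.}
Work in the whole plane. Start with the closed $3\times3$ square of blocks around each bad block. Whenever two of the rectangles intersect, replace them by the smallest rectangle containing both, as in \cite{AL}. A rectangle formed from $j$ bad blocks has sides of at most $3j$ blocks. So by (\ref{E1}), $j$ never reaches $k$. We end with disjoint rectangles, which we call {\em enclosures}. They contain all the bad blocks, and each contains fewer than $k$ of them. Each has sides of at most $3k$ blocks, and its outermost ring of blocks is good.

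\medskip\noindent{\em Step 2: labeling an enclosure.}
Let $E$ be an enclosure and let $H$ be the union of its closed bad blocks. Then $|H|\le(k-1)\eps^2h^2<ah^2$. So, with $h$ as the unit of length, $H$ is not an obstacle. The centers of the blocks $\sigma_0,\dots,\sigma_{l-1}$ of the outermost ring form a large loop, which is therefore trivial.

To each $x\notin H$ assign a block of $E$ containing the point of $E$ nearest to $x$. This block is good. Points at distance at most $h$ are assigned close blocks, because projection onto a rectangle does not increase either norm. So the word $\sigma=\sigma_0\cdots\sigma_{l-1}\sigma_0$ can be reduced to the single letter $\sigma_0$ by moves, through words of good blocks of $E$ in which consecutive letters are close.

We record this reduction as a rectangular table in which horizontal and vertical neighbors are close. Pad all the words to a common greater length by repeating letters. Two paddings of the same word are connected by successive changes $xxy\leftrightarrow xyy$, and we give each change a new row. This also takes care of moves of the first kind. A move from $uxv$ to $uyv$ is recorded by the two rows
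\[ \begin{array}{cccccc}\cdots&u&x&v&v&\cdots\\ \cdots&u&u&y&v&\cdots\end{array} \]
The first row of the table is a padding of $\sigma$, and its other three sides are constantly $\sigma_0$.

Draw the table as a small rectangle $E'$ of equal squares in the interior of $E$, with coordinates that are rational multiples of $\eps h$. Orient it so that its boundary reads $\sigma$ anticlockwise. Choose a Lipschitz map $\alpha$ from the annulus between $\partial E'$ and $\partial E$ to the circle $\Reals/l\Ints$, with the following boundary values. On $\partial E$ it sends the part in block $\sigma_i$ onto $[i,i+1]$, and on $\partial E'$ it sends the part labeled $\sigma_i$ onto $[i,i+1]$. Such a map exists because both boundary maps have degree one.

Divide $E$ into fine tiles, compatible with the blocks and with the table. Label those in $E'$ by the table. Label any other tile by $\sigma_{\lfloor\alpha\rfloor}$, with $\alpha$ evaluated at its center. Outside the enclosures, label each tile by the block containing it. If the tiles are fine enough, then adjacent tiles that are not both in $E'$ have labels at most four blocks apart, and such labels are close.

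Up to scaling and translation there are only finitely many pairs $(E,H)$, so one constant level of subdivision serves for all enclosures. Now keep only the tiles in $Q$, and fold their labels into $Q$. This gives an admissible labeling of $Q$ by good blocks, in which each label is within $O(h)$ of its tile.

\medskip\noindent{\em Step 3: using every block.}
We claim that any two blocks at distance $O(h)$ are joined by a sequence of $O(1)$ blocks in which consecutive blocks are close and the intermediate blocks are good.

Given a block, consider the right half of the ball of radius $h$ centered at the midpoint of its right side. By Proposition \ref{Pa} this half-ball has area at least $ah^2$. So its interior meets at least $k$ blocks, all close to the given one, and by (\ref{E1}) one of them is good. Thus we can always step to a good block strictly further right. Repeating this, we spend at most $3k$ steps in any one enclosure, and there are fewer than $k$ enclosures nearby. So in $O(1)$ steps we reach a block outside all enclosures. Two such blocks at distance $O(h)$ are joined by a path of $O(1)$ good blocks, going around any enclosure along its outermost ring. This proves the claim. Folding gives it within $Q$.

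For each block $c$ of $Q$, good or bad, choose a tile inside $c$, and let $c_0$ be its label. Take a sequence $c_0,c_1,\dots,c_j=c$ as in the claim. By repeating $c_0$ we can use the same $j\ge1$ for all $c$. Subdivide every tile of $Q$ into $(2j+1)^2$ smaller ones, which fixes $K$. Within the chosen tile, label the concentric square rings $c_0,c_1,\dots,c_j$ from the outside in. The labeling is still admissible, and each block is now the label of between $1$ and $O(1)$ tiles. A bad block $c$ labels exactly one tile, whose four side-neighbors all carry the same good label $c^*=c_{j-1}$.

\medskip\noindent{\em Step 4: sharing out the sites.}
Give all the sites of a bad block $c$ to its tile, and from now on count that tile as one of the tiles of $c^*$. Then divide the sites of each good block as equally as possible among its tiles.

A good block has at least $\eta h^2$ sites, and by (\ref{E2}) every block has $O(h^2)$ sites. This gives (i). Labels are within $O(h)$ of their tiles, which gives (ii). Sites given to adjacent tiles come from close blocks, so (\ref{close}) gives (iii). \qed

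\subsection{Completing the proof}
Take the partition of Proposition \ref{Plocal} and put $m_t=|P_t|$. We check (\ref{disc}). If $\diam S\le b$, it holds because $\mu$ has bounded density. Otherwise, by property (ii), $\mu(S)$ lies between the numbers of sites in the rectangles obtained by shrinking and by enlarging $S$ by $O(b)$. Since $b$ has order $\sqrt{\log N}$, (\ref{E2}) gives
\[ \mu(S)=\rho|S|+O(b\,\diam S). \]
Taking $S=Q$ shows $\bar m=\rho+O(b/n)$, and (\ref{disc}) follows.

As $b\to\infty$, Proposition \ref{Pglobal} applies for large $N$. Map the $m_t$ vertices sent to $t$ bijectively onto $P_t$. By property (iii), the result is an $r$-wiring of $A_M$. \qed

\section{Proof of Theorem \ref{T1}(b)}
\label{sec-lower}
Large grids exist by part (a). Given $0<\beta_0<\beta$, apply (a) to a subsquare of side $\lfloor N^{\beta_0/2}\rfloor$. In model (ii), first condition on the number of sites in the subsquare and rescale by a factor $1+o(1)$. This gives whp an $r$-wiring of a square grid with $N^{\beta_0+o(1)}$ vertices.

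To rule out larger grids, we will split the image of a wiring by a curve that passes through a chain of empty obstacles. A path crossing the curve must cross some arc between consecutive obstacles, and we show that too few vertices can be separated in this way.

\subsection{Group labels near an obstacle}
Fix an obstacle $H$, and take $R\ge3$ so that $\overline H$ lies in the open Euclidean disc of radius $R$ about the origin. For a step from $x$ to $y$, let $c^+(x,y)$ and $c^-(x,y)$ be its signed crossing numbers with the positive and negative halves of the horizontal axis. Upward crossings count as $+1$, and points on the axis count as above it.

\begin{Lemma}
\label{Lgroup}
There are a group $\Gamma$, an element $\gamma\ne1$, and functions $\omega^+,\omega^-$ from the steps in $\Reals^2\setminus H$ to $\Gamma$, with the following properties.\\
(i) The product of $\omega^\pm$ along any closed walk with at most four steps is $1$.\\
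(ii) If $|x|,|y|>R+1$ then $\omega^\pm(x,y)=\gamma^{\pm c^\pm(x,y)}$.
\end{Lemma}

\proof
Let $\Gamma$ be the group, under concatenation, of equivalence classes of closed walks based at $o=(0,R+2)$. Let $\gamma$ be the class of a walk going once anticlockwise around the disc. Since $H$ is an obstacle, $\gamma\ne1$.

For each $x$ reachable from $o$, choose a walk $\pi_x$ from $o$ to $x$. Let $\omega(x,y)$ be the class of $\pi_x$, followed by the step to $y$, followed by the reversal of $\pi_y$. On steps between unreachable points put $\omega=1$. Then (i) holds for any choice of the $\pi_x$.

For $|x|>R+1$, take $\pi_x$ outside the disc, with argument varying continuously from $\pi/2$ to $\arg x$. Use $\arg x\in[0,2\pi)$ to define $\omega^+$, and $\arg x\in(-\pi,\pi]$ to define $\omega^-$. The closed walk defining $\omega^\pm(x,y)$ then winds $\pm c^\pm(x,y)$ times around the disc, and (\ref{homot}) gives (ii). \qed

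\subsection{A chain of obstacles}
Fix $\beta<\beta_1<1$ and choose the obstacle $H$ so that $\beta|H|/a<\beta_1$. Let $H^*$ be its reflection in the vertical axis. Divide $Q$ into square {\em boxes} of side $D\sim N^{\beta_1/2}$.

The central square of side $D/2$ in a box contains $N^{\beta_1-o(1)}$ disjoint discs of radius $Rr$. Place a translate of $rH$ in each. Each translate is free of sites with probability $N^{-\beta|H|/a+o(1)}$. These events are independent in model (i), and also for a Poisson process of rate $1$. Conditioning that process to have $N$ points in $Q$ gives model (ii), and multiplies probabilities by at most $O(\sqrt N)$. So in both models the chance that no translate is empty is at most $\exp(-N^c)$, for some $c>0$. The same holds for $H^*$. Hence whp
\begin{equation}
\label{holes}
\begin{array}{c}
\mbox{the central square of every box contains points $z$ and $z^*$}\\
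\mbox{such that $z+rH$ and $z^*+rH^*$ contain no site.}
\end{array}
\end{equation}
Assume (\ref{E2}) and (\ref{holes}). Suppose that $f$ is an $r$-wiring of the $m\times m$ grid, where $m=\lceil D\log^2N\rceil$. We will derive a contradiction. Since $\beta_1$ can be arbitrarily near $\beta$, this will prove (b).

The image of $f$ has diameter at most $2mr$, so it lies in $I=O(mr/D)$ consecutive columns of boxes. Consider a row of boxes containing a median height of the image. By (\ref{E2}) this row contains $O(ID^2)=o(m^2)$ image points. So at least $m^2/3$ image points lie above the row, and at least $m^2/3$ lie below it.

In the $I$ relevant boxes of this row choose points $z_1,\dots,z_I$ from (\ref{holes}), alternating between $H$ and $H^*$. Draw through them the graph of a continuous piecewise linear function of bounded slope that stays in the row. Make it horizontal within horizontal distance $(R+5)r$ of each $z_i$, to the left of $z_1$, and to the right of $z_I$. The points $z_i$ cut this curve into arcs numbered $0,\dots,I$.

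Let $s(x)=1$ if $x$ is on or above the curve, and $s(x)=0$ otherwise. For a wire from $x$ to $y$, put $c_i(x,y)=s(y)-s(x)$ if the segment $xy$ meets arc $i$, and $c_i(x,y)=0$ otherwise. Call a site {\em remote} if its Euclidean distance from every $z_i$ exceeds $(R+1)r$. A wire between remote sites meets at most one arc, so for such a wire
\begin{equation}
\label{sumc}
\sum_ic_i(x,y)=s(y)-s(x).
\end{equation}

\begin{Lemma}
\label{Lpot}
For each $i$ there are a sign $e_i$ and a function $F_i$ from the vertices of the grid to $\Gamma$ with the following properties.\\
(i) If $uv$ is an edge and $f(u),f(v)$ are remote, then $F_i(v)=F_i(u)\gamma^{e_ic_i(f(u),f(v))}$.\\
(ii) $F_i$ is constant outside a set of $O(D^2r^2)$ vertices.
\end{Lemma}

\proof
Near an end of arc $i$ use local coordinates, obtained by translating that end to the origin, dividing by $r$, and reflecting in the vertical axis if the obstacle there is $H^*$. In these coordinates the sites avoid $H$. Because the obstacles alternate, the arc runs along the same half of the horizontal axis at both of its ends. Let $e_i$ be the sign of that half-axis. (Arcs $0$ and $I$ have only one end.)

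Label each directed wire $(x,y)$ as follows. If $x$ or $y$ is within $(R+1)r$ of an end of the arc, use $\omega^{e_i}$ in the local coordinates there. Otherwise use $\gamma^{e_ic_i(x,y)}$. Reversing a wire inverts its label.

We check that the product of the labels around each face of the grid is $1$. The image of a face has diameter at most $2r$. If one of its sites is within $(R+1)r$ of an end of the arc, then all four labels agree with $\omega^{e_i}$ by Lemma \ref{Lgroup}(ii), and Lemma \ref{Lgroup}(i) applies. Otherwise, either none of its wires meets arc $i$, or none meets any other arc. In both cases the four values of $c_i$ sum to zero.

It follows that the product of the labels along a path in the grid depends only on its endpoints. Let $F_i(v)$ be the product along a path from a fixed vertex to $v$. This gives (i).

Mark the vertices whose images are within $(R+1)r$ of arc $i$. These images lie in $O(D/r)$ squares of side $O(r)$, so by (\ref{E2}) the number of marked vertices is $B=O(Dr)=o(m)$. An edge between unmarked vertices has label $1$. So $F_i$ is constant on the union of all rows and columns of the grid that contain no marked vertex, since this union is connected. At most $B^2$ vertices lie outside it. \qed

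\medskip
The exceptional sets in (ii) have total size $O(ID^2r^2)=O(mDr^3)=o(m^2)$. By (\ref{E2}) only $O(Ir^2)=o(m)$ sites are not remote. So all but $o(m)$ rows and columns of the grid are mapped entirely to remote sites.

We can therefore choose vertices $u$ and $v$, in such rows and in none of the exceptional sets, with $f(u)$ below the curve and $f(v)$ above it. Join them by a path along their two rows and one such column. Let $k_i$ be the sum of $c_i$ along this path. Since $F_i(u)=F_i(v)$, Lemma \ref{Lpot}(i) gives $\gamma^{k_i}=1$ for every $i$. But $\sum_ik_i=1$ by (\ref{sumc}). Hence $\gamma=1$, contradicting Lemma \ref{Lgroup}. \qed

\section{The constant $a$}
\label{sec-a}
\subsection{Proof of Proposition \ref{Pa}}
Suppose $|H|<1$. A uniformly random translate of $\Ints^2$ has on average $|H|$ points in $H$, so some translate avoids $H$. The boundary of a large rectangle in that lattice can be reduced to a point, one unit square at a time. So $H$ is not an obstacle, and $a\ge1$ for both norms.

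For the upper bounds, let $G$ be a convex body such that the nearest-point projection onto $G$ does not increase distances. Suppose $\partial G$ is parametrized by $\Reals/4\Ints$ so that
\begin{equation}
\label{quarter}
\mbox{boundary points at distance $\le1$ have parameters at distance $<1$.}
\end{equation}
Give each point outside the interior of $G$ the parameter of its projection. Each step of a walk then has an increment in $(-1,1)$. Around a closed walk of four steps, the increments add up to a multiple of $4$ of modulus less than $4$, and so to zero. Thus moves preserve the total increment. For a large loop the total is $\pm4$, so the interior of $G$ is an obstacle.

For the rectilinear norm, take $G$ to be a square of side $s>1$, parametrized by arc length divided by $s$. Boundary points at distance at most $1$ do not lie on opposite sides, so their distance equals the arc length between them. This gives (\ref{quarter}). Letting $s\downarrow1$ shows $a=1$.

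For the Euclidean norm, consider the curve
\[ \zeta(t)=2^{-1/2}e^{it}+\tfrac1{25}e^{-4it},\qquad t\in\Reals/2\pi\Ints. \]
Its tangent turns once, and
\[ \operatorname{Im}\big(\overline{\zeta'}\,\zeta''\big)=\tfrac12-\tfrac{64}{625}+\tfrac{12}{25\sqrt2}\cos5t>0. \]
So it bounds a convex body, whose area is $\pi(\frac12-\frac4{625})$. For $0\le u\le\pi/2$,
\[ |\zeta(t+\tfrac\pi2+u)-\zeta(t)|\ \ge\ \sqrt{1+\sin u}-\tfrac2{25}\sin2u\ \ge\ 1+\big(\sqrt2-1-\tfrac4{25}\big)\sin u\ \ge\ 1. \]
So every dilation of this body by a factor greater than $1$ satisfies (\ref{quarter}), with parameter $2t/\pi$. Hence $a\le\pi(\frac12-\frac4{625})<\pi/2$. \qed

\subsection{Random geometric graphs}
In model (ii) with the Euclidean norm, an $r$-wiring is a copy of the graph inside the random geometric graph of radius $r$. The mean degree of that graph is asymptotic to $\pi r^2$. It becomes connected at mean degree $(1+o(1))\log N$ \cite{Pen}, and Hamiltonian at the same threshold \cite{BBKMW,DMP}. Sharp thresholds for balanced spanning trees are given in \cite{ELMW}.

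Theorem \ref{T1} shows that a spanning square grid appears at mean degree $(\pi/a+o(1))\log N$, and Proposition \ref{Pa} gives $2<\pi/a\le\pi$. The general theorem of Goel, Rai and Krishnamachari \cite{GRK} does not show that this threshold is sharp. In our scaling it bounds the width of the threshold in $r$ by $O(\log^{3/4}N)$, which is larger than the critical radius itself.

\subsection{Remarks about the Euclidean constant}
We have not found the Euclidean value of $a$ in closed form. The natural guess for the extremal shape is the disc through the corners of a unit square, which has area $\pi/2$. The five-fold symmetric curve above shows that this guess is wrong. We do not know the extremal shape, or whether it is convex.

\end{document}
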